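\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill $\square$ \bigskip}
\newcommand{\gpr}{\gamma_{\rm pr}}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{definition}[theorem]{\bf Definition}

\begin{document}

\title{The paired domination number of plane triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We prove that every plane triangulation on $n$ vertices has a paired dominating set of size at most $4n/9+2$, and that infinitely many plane triangulations have none of size less than $4(n-2)/9$. This determines the best constant for paired domination of triangulations, and improves the bound $2\lfloor n/4\rfloor$ of Claverol, Hernando, Maureso, Mora and Tejel.
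\end{abstract}

\section{Introduction}

A set $D$ of vertices of a graph $G$ is a paired dominating set if every vertex outside $D$ has a neighbor in $D$, and $G[D]$ has a perfect matching. The least size of such a set is the paired domination number $\gpr(G)$, introduced by Haynes and Slater \cite{hs}. A simple plane graph is a triangulation if each of its faces is bounded by a triangle. It is a near-triangulation if it is 2-connected and this holds for all bounded faces.

Canales, Castro and Hern\'andez \cite{cch} found the tight upper bound for $\gpr$ in maximal outerplanar graphs. Claverol, Hernando, Maureso, Mora and Tejel obtained the following bound for all near-triangulations.

\begin{theorem}\cite{paired}\label{old}
If $G$ is a near-triangulation on $n\geq4$ vertices, then $\gpr(G)\leq 2\lfloor n/4\rfloor$.
\end{theorem}

Outerplanar graphs show that the constant $1/2$ is best possible in Theorem \ref{old}. As far as we know, no smaller constant has been obtained for triangulations.

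The same question has been studied for other kinds of domination. Matheson and Tarjan \cite{mt} proved the bound $n/3$ for the domination number of near-triangulations, and conjectured $n/4$ for large triangulations. Christiansen, Rotenberg and Rutschmann \cite{crr} proved $2n/7$ for triangulations with $n>10$. For total domination, the bound $2n/5$ is proved in \cite{total} for all but two near-triangulations of order at least five, and $n/3$ is conjectured there for triangulations. Note that even a dominating set of size $n/4$ only gives $\gpr(G)\leq n/2$ when a partner is added to each of its vertices.

We determine the maximum of $\gpr(G)$ over triangulations on $n$ vertices up to an additive constant: it is $4n/9+O(1)$. We do not determine this additive constant. The results are stated in Section \ref{results}. In Section \ref{tools} we decompose a triangulation in the manner of Tutte, Gallai and Edmonds, and Section \ref{main} contains the proof of the upper bound.

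\section{The paired domination number of triangulations}\label{results}

We use the terminology of \cite{diestel}, and refer to \cite{lp} for the theorems of Hall and Tutte. A graph $K$ is {\em factor-critical} if $K-v$ has a perfect matching for every vertex $v$. Two disjoint vertex sets are {\em adjacent} if some edge joins them. We identify a vertex set with the subgraph it induces. In a triangulation on at least four vertices, each edge lies on two faces, and the third vertices of these faces are the {\em apexes} of the edge.

\begin{definition}
A set $F$ of edges is dominating if every vertex is adjacent to an end of an edge in $F$.
\end{definition}

\begin{lemma}\label{edges}
If $F$ is a dominating set of edges of $G$, then $\gpr(G)\leq2|F|$.
\end{lemma}

\proof
Choose $F$ of minimum size and, subject to this, with as many ends as possible. Suppose that $uv,vw\in F$. If $w$ has a neighbor $t$ that is not an end, we can replace $vw$ by $wt$. Otherwise we can delete $vw$. Both contradict the choice of $F$, so $F$ is a matching.
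\qed

Our main theorem is proved in Section \ref{main}.

\begin{theorem}\label{thm}
Every plane triangulation on $n$ vertices has a dominating set of at most $2n/9+1$ edges.
\end{theorem}

\begin{corollary}\label{cor}
Every plane triangulation $G$ on $n$ vertices satisfies $\gpr(G)\leq4n/9+2$.
\end{corollary}

The constant $4/9$ cannot be lowered. Bose, Shermer, Toussaint and Zhu \cite{bstz} used a construction of the following kind for edge guards.

\begin{proposition}
For every $n\geq11$ there is a plane triangulation $G$ on $n$ vertices with $\gpr(G)\geq4(n-10)/9$. If $n\equiv2\pmod9$, there is one with $\gpr(G)\geq4(n-2)/9$.
\end{proposition}

\proof
Take a triangulation on $h\geq3$ vertices. Place a plane $K_4$ in each of its $2h-4$ faces, and join the outer triangle of this $K_4$ to the boundary of the face by six edges, as in an octahedron. The result has $n=9h-16$ vertices. A paired dominating set meets every copy of $K_4$, because the central vertex must be dominated. No two copies are adjacent, so the set has at least $2h-4$ pairs, that is, at least $4(n-2)/9$ vertices. For other values of $n$, insert up to eight vertices of degree 3 into faces that contain no central vertex.
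\qed

\section{Cores, pieces and matchings}\label{tools}

From now on $G$ is a plane triangulation on $n\geq5$ vertices; for $n\leq 4$ Theorem \ref{thm} is trivial. In particular $G$ is 3-connected.

\begin{lemma}\label{bond}
Let $W$ be a connected vertex set and $C$ a component of $G-W$. The edges between $W$ and $C$ have a cyclic order with the following properties.
\begin{itemize}
\item[(i)] Consecutive edges lie on a common face. Hence the neighbors of $W$ in $C$ induce a connected graph.
\item[(ii)] If $e_1,e_2,e_3,e_4$ occur in this order, then neither $W$ nor $C$ contains two disjoint paths, one joining $e_1$ to $e_3$ and the other joining $e_2$ to $e_4$.
\end{itemize}
\end{lemma}

\proof
Both $C$ and $G-C$ are connected, so the edges between them correspond to a cycle of the dual graph. Take the order along this cycle.
\qed

Order the vertices as $v_1,\ldots,v_n$ so that $v_1v_2$ is an edge and every later vertex has two earlier neighbors. (Start with an edge and add adjacent faces one at a time.) Call a connected graph {\em bad} if it has odd order or is a $K_4$. For $A\subseteq V(G)$, let $\beta(A)$ be the number of bad components of $G-A$, minus $|A|$.

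\begin{definition}\label{core}
The core of $G$ is the set $A$ that maximizes $\beta(A)$, then the number of components of $G-A$ isomorphic to $K_4$, and then $\sum_{v_i\in A}2^{-i}$. The components of $G[A]$ are parts, and the components of $G-A$ are pieces. A piece adjacent to at least two parts is a ring.
\end{definition}

\begin{lemma}\label{structure}
The core has the following properties.
\begin{itemize}
\item[(i)] Every piece is a $K_4$ or is factor-critical.
\item[(ii)] There is an injection that maps each $a\in A$ to a piece $K(a)$ adjacent to $a$.
\item[(iii)] At most one vertex of $A$ has fewer than two neighbors in $A$. Such a vertex, denoted by $a_0$, is adjacent to only one piece.
\item[(iv)] If $A\neq\emptyset$, there are fewer rings than parts.
\item[(v)] A part $B$ has at least $2|B|-2$ edges. If $B\neq\{a_0\}$, every piece adjacent to $B$ has at least three neighbors in $B$.
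\end{itemize}
\end{lemma}

\proof
(i) Let $K$ be a piece other than $K_4$, and let $\emptyset\neq S\subseteq K$. Adding $S$ to $A$ destroys no $K_4$ and increases the last quantity in Definition \ref{core}, so it must decrease $\beta$. Taking $|S|=1$ shows that $K$ has odd order. Thus $K-S$ has at most $|S|$ odd components, and by parity at most $|S|-1$. By Tutte's theorem $K$ is factor-critical.

(ii) If a set $Z\subseteq A$ is adjacent to fewer than $|Z|$ pieces, then $\beta(A\setminus Z)>\beta(A)$. So Hall's theorem applies.

(iii) Let $a\in A$ have at most one neighbor in $A$. Its neighbors lie on a cycle, so it is adjacent to a single piece $K$. This piece is not a $K_4$, since otherwise removing $a$ from $A$ increases $\beta$. If $a\notin\{v_1,v_2\}$, then $a$ has an earlier neighbor $v\in K$. As $K+a-v$ has an odd component, $A-a+v$ contradicts the choice of $A$. If both $v_1$ and $v_2$ were such vertices, they would be adjacent to the same single piece, contrary to (ii).

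(iv) By Lemma \ref{bond}(i), each component of $G-B$ contains exactly one piece adjacent to the part $B$. Hence the adjacency graph of parts and pieces is a tree, and (iv) follows.

(v) The triangles of $G$ inside one face of $G[B]$ are linked through edges with an end outside $B$. So distinct components of $G-B$ lie in distinct faces of $G[B]$. By (ii) there are at least $|B|$ faces, and Euler's formula gives the number of edges. If $B\neq\{a_0\}$, then $|B|\geq2$ and $G-B$ is disconnected. The neighbors in $B$ of a piece adjacent to $B$ then form a cutset.
\qed

We say that $a$ {\em owns} $K(a)$. A {\em cap} is a piece that is a triangle containing a vertex of degree 3 in $G$. The third neighbor of this vertex is the {\em anchor} of the cap. The anchor is unique, lies in $A$, and is adjacent to all three vertices of the cap.

Let $Y$ be the set of vertices $y\in A\setminus\{a_0\}$ such that $K(y)$ is a cap with anchor $y$. We choose the injection so that $|Y|$ is minimum. For $y\in Y$ let $Q(y)=K(y)\cup\{y\}$, which is a $K_4$.

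Call $y\in Y$ {\em thin} if it has exactly two neighbors in $A$. A thin vertex is adjacent to some piece other than $K(y)$, since otherwise removing $y$ from $A$ increases $\beta$. Its two neighbors in $A$ split the cycle around it into two arcs, so this piece is unique. We denote it by $K'(y)$. It contains an apex of each of the two edges from $y$ to $A$.

\begin{lemma}\label{hall}
Let $K$ be a piece. Let $\mathcal Q$ be a family of pairwise disjoint and nonadjacent copies of $K_4$, each of which is properly contained in $K$ or is $Q(y)$ for a thin $y$ with $K'(y)=K$. Let $S$ be the set of vertices of $K\setminus\bigcup\mathcal Q$ adjacent to $\bigcup\mathcal Q$. If $K$ has odd order, then $|\mathcal Q|\leq|S|$. If $K$ is a $K_4$, then $|\mathcal Q|\leq5$.
\end{lemma}

\proof
Form $A'$ from $A$ by adding $S$ and removing every $y$ with $Q(y)\in\mathcal Q$. Every member of $\mathcal Q$ is a component of $G-A'$. The only pieces lost are $K$ and the caps $K(y)$. Hence $\beta(A')\geq\beta(A)-1+|\mathcal Q|-|S|$, and so $|\mathcal Q|\leq|S|+1$. If $K$ has odd order and equality holds, then $A'$ also maximizes $\beta$ and leaves more copies of $K_4$, a contradiction.
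\qed

The next proof superposes two matchings, as in Kuo's graphical condensation \cite{kuo}.

\begin{lemma}\label{rooted}
Let $K$ be a factor-critical piece and $z\in K$. Then $K-z$ has a perfect matching $e_1,\ldots,e_m$ in which each $e_i$ has an apex in $A\cup\{z\}\cup e_1\cup\cdots\cup e_{i-1}$. If $K$ is not a ring, these apexes can be taken outside $A$.
\end{lemma}

\proof
Let $Z$ consist of $z$ and the edges chosen so far. We maintain that $K-Z$ has a perfect matching, that $Z$ lies in one component of $G[Z\cup A]$, and that $Z$ is connected if $K$ is not a ring. Let $W$ be a component of $K-Z$, and let $M$ be a perfect matching of $W$. Call $p,q\in W$ {\em partners} if $W-p-q$ has a perfect matching.

Every $p\in W$ has a partner adjacent to $Z$. To see this, take a perfect matching $M'$ of $K-p$ and follow edges of $M$ and $M'$ alternately from $p$. This path must enter $Z$, and it does so along an edge of $M'$. Switching $M$ along the path up to the last vertex $q$ before $Z$ shows that $p$ and $q$ are partners.

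Let $C$ be the component of $G-W$ containing $Z$. List the edges between $W$ and $C$ in the order of Lemma \ref{bond}. If $K$ is not a ring, list only the edges ending in $Z$; they form an interval by Lemma \ref{bond}(ii), since the other edges end in a single part. Choose two listed edges, as close as possible in the list, whose ends $p,q$ in $W$ are partners.

Suppose that a listed edge lies between them, with end $r\in W$. Let $s$ be a partner of $r$ adjacent to $Z$. By minimality $p,q,r,s$ are distinct, and no listed edge at $s$ lies between the two chosen edges. The union of perfect matchings of $W-p-q$ and $W-r-s$ contains two disjoint paths whose ends are $p,q,r,s$. By Lemma \ref{bond}(ii), one of them joins $r$ to $p$ or to $q$, say to $p$. Switching along it shows that $r$ and $q$ are partners, contrary to minimality.

So the chosen edges are consecutive, and their common end in $C$ is an apex of $pq$. It lies in $Z\cup A$, and in $Z$ if $K$ is not a ring. By Lemma \ref{bond}(i) it is joined to $Z$ within $Z\cup A$. We take $pq$ as the next edge.
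\qed

\begin{lemma}\label{paths}
Let $\mathcal P$ be a nonempty list of paths on three vertices, with $N$ vertices in their union. Some set $F$ of edges of these paths meets every path and satisfies $9|F|\leq3N+|\mathcal P|-1$. If $N\geq4$, we can achieve $9|F|\leq3N+|\mathcal P|-2$.
\end{lemma}

\proof
Repeatedly take an edge of a remaining path that meets the largest number $k$ of remaining paths, and delete these paths. The {\em gain} of a step is the decrease of $3N+|\mathcal P|$, minus 9.

If $k\geq3$, the gain is nonnegative, and it is at least 3 if this is the last step. If $k=1$, the path is disjoint from all others and the gain is 1. If $k=2$, two intersecting paths have a common vertex $u$ with distinct neighbors $v,v'$ along these paths. None of $u,v,v'$ lies on a third path, so taking $uv$ gains at least 2. This proves the first bound.

Suppose that $N\geq4$ and the total gain is 1. Then the last step deletes a single path $xyw$. The previous step takes an edge $uv$ and deletes three paths contained in $\{u,v,x,y,w\}$. Neither $xy$ nor $yw$ meets all four paths, so two of the three have vertex sets $\{u,v,w\}$ and $\{u,v,x\}$. By symmetry the third contains $u$. If one of the paths has an edge from $u$ to $\{x,y,w\}$, this edge meets all four paths. Otherwise the third path contains $v$, and $vx$ is an edge of a path that meets all four. Both contradict the maximality of $k$.
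\qed

\section{Dominating sets of edges in triangulations}\label{main}

In this section we prove Theorem \ref{thm}. Give every vertex two coins. We choose edges one at a time and pay nine coins for each, except that one edge may be free. The ends of chosen edges are {\em selected}. A vertex is {\em dominated} if it has a selected neighbor; in particular, selected vertices are dominated. Coins that are not needed go to a {\em reserve}, from which each ring may borrow two coins. It is enough to dominate all vertices and finish with a nonnegative reserve.

While dominating the pieces we place {\em demands} on the core. A demand is a set of vertices of which one has to be selected, and it holds some coins. There are four kinds:
\begin{itemize}
\item a {\em loop} is one vertex, and holds 6 coins;
\item a {\em link} is two vertices, not necessarily adjacent, and holds 4 coins;
\item an {\em edge demand} is an edge of $G[A]$, and holds 3 coins;
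\item a {\em path demand} is a path on three vertices in $G[A]$, and holds 1 coin.
\end{itemize}
A demand is {\em live} until one of its vertices is selected, and then its coins are released. To {\em equip} a vertex $a\in A\setminus\{a_0\}$ is to give it one coin and place a path demand with middle vertex $a$. This costs two coins and ensures that $a$ will be dominated.

To {\em assign} a copy $Q$ of $K_4$ to an adjacent vertex $t$ is to choose an edge from $Q$ to $t$. We pay with the eight coins of $Q$ and one coin of $t$, or of the piece containing $t$. If $Q=Q(y)$, the edge always starts at $y$.

\subsection{The vertices of $Y$}\label{Y}

Draw an arc from a thin $y$ to a thin $y'$ whenever $K'(y)=K(y')$. There is no directed cycle, since shifting the ownership along it would decrease $|Y|$. Order the thin vertices so that all arcs go forward.

Initially all vertices of $Y$ are unsettled. We go through the thin vertices in order and skip those already settled. If $y$ has an unsettled neighbor $y'\in Y$, we choose the edge $yy'$, settle both vertices, and call them {\em joined}. Otherwise we put $y$ into a set $X$, and settle $y$. In that case we also settle the owner of $K'(y)$ if it lies in $Y$. Afterwards we join pairs of adjacent unsettled vertices as long as possible. The vertices that remain unsettled are called {\em units}.

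The set consisting of $X$ and the units is independent, and every unit has at least three neighbors in $A$. For a piece $K$, put $X_K=\{y\in X: K'(y)=K\}$. Then $X_{K(y)}=\emptyset$ whenever $y$ is a unit or lies in $X$.

Two joined vertices and their caps have $16-9=7$ coins left. At most one of the two caps $K$ has $X_K\neq\emptyset$, and $|X_K|\leq2$ by Lemma \ref{hall}. We assign $Q(y)$, for $y\in X_K$, to a neighbor in $K$. Each joined vertex keeps two coins.

A cap $K$ is {\em idle} if $X_K=\emptyset$ and it is not owned by a vertex of $Y\cup\{a_0\}$. A piece is {\em ordinary} unless it is an idle cap, or is owned by a joined vertex, a unit or a vertex of $X$.

\subsection{Treating an ordinary piece}\label{treat}

Let $K$ be an ordinary piece and $a\in A$ a neighbor of $K$. We describe how to {\em treat $K$ at $a$}. The treatment selects every vertex of $X_K$, and it dominates $K$ once the demands it places are met. It has one of three outcomes:
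\begin{itemize}
\item {\em costly}: $a$ is selected and pays one coin;
\item {\em neutral}: $a$ is selected and pays nothing;
\item {\em generous}: $a$ receives one coin, and $a$ is dominated once the demands are met.
\end{itemize}
All arbitrary choices below are fixed for each pair $(K,a)$, so the outcome is well defined.

If $a_0$ exists, we treat $K(a_0)$ only at $a_0$, and use the free edge to join $a_0$ to a vertex $z\in K(a_0)$. If $A=\emptyset$, then $K=G$, and we use any edge at any vertex $z$. In these two situations nothing has to be given to $a$. If $|K|\leq4$, then $K$ is now dominated, and by Lemma \ref{hall} it can pay for assigning the sets $Q(y)$, $y\in X_K$. If $|K|\geq5$, we follow the general procedure below with $z$ already selected.

Apart from this there are three simple cases.
\begin{itemize}
\item $K$ is a $K_4$. If $X_K=\emptyset$, assign $K$ to $a$; this is costly. Otherwise assign each $Q(y)$, $y\in X_K$, to a neighbor in $K$. At least three coins remain by Lemma \ref{hall}, and we equip $a$.
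\item $K=\{z\}$ and $X_K=\emptyset$. Give $a$ one coin, and place a path demand on three consecutive neighbors of $z$ with $a$ in the middle.
\item $K$ is a triangle, is not a ring, and $X_K=\emptyset$. Equip $a$. We call $K$ an {\em open triangle}; it keeps four coins and is finished in Subsection \ref{phases}.
\end{itemize}
In the remaining cases $K$ is factor-critical. Choose $z\in K$ and $b\in A$ so that $abz$ is a face, with $b\in X_K$ if $a$ has a neighbor in $X_K$.

\subsubsection{Bricks and the root}

Take the matching given by Lemma \ref{rooted}, and call its edges {\em pairs}. If both apexes of one pair lie in another pair, their union is a $K_4$. We call the first its {\em inner pair} and the second its {\em outer pair}. No vertex outside this $K_4$ is adjacent to both vertices of the inner pair, because both triangles of the $K_4$ on that pair are faces. Fix a maximal family of disjoint such copies of $K_4$, called {\em bricks}.

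If some pair outside the bricks has $z$ as an apex, let the {\em root} $R$ consist of $z$ and one such pair. Otherwise let $R=\{z\}$. The pairs outside $R$ and the bricks are {\em free}. No free pair has both apexes in another free pair, or in the pair of $R$.

If $K$ is a ring, $R$ receives two coins from the reserve. If $K$ is not a ring and $|K|\geq5$, let $g$ be the first pair not contained in $R$. It has an apex $\rho\in R$. If $g$ is free, put $f=g$. Otherwise $g$ is the outer pair of a brick $U$, and we let $f$ be a free pair with an apex in $U$, if there is one. In all other cases $g$, $U$ and $f$ are undefined.

Go through the bricks other than $U$. Each takes as its {\em guard} a free pair, different from $f$ and not yet taken, that has an apex in it, if such a pair exists. A brick other than $U$ is {\em bare} if it has no guard, and $U$ is bare if $f$ is undefined. Thus the only free pairs that can have an apex in a bare brick are $f$ and the guards.

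Among the bare bricks and the sets $Q(y)$, $y\in X_K$, form a maximal family of disjoint {\em couples} of adjacent sets. By Lemma \ref{hall} and Hall's theorem, the remaining sets have distinct {\em representatives} in $K$, each adjacent to its set and lying in none of the remaining sets. We assign these sets to their representatives.

For each couple we choose an edge between its two members, starting at $y$ if one member is $Q(y)$. We omit this edge if the couple contains more than four representatives, since its members are then two bricks that are already dominated. Every couple has at least three coins left. We may assume the following.
\begin{itemize}
\item[(a)] If $f$ has an apex in a bare brick, then $f$ contains a representative or receives two coins.
\item[(b)] If $U$ is bare, then $R$ contains a representative or receives two coins.
\item[(c)] If $b\in X_K$, then $R$ contains a representative or receives one further coin.
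\end{itemize}
Indeed, each statement concerns one set: the bare brick, $U$, or $Q(b)$. If that set is in a couple, the couple supplies the coins; note that (a) and (b) do not apply together. Otherwise, when the target contains no representative, we move the representative of that set to the target. No set is moved twice.

\subsubsection{The search forest}

The {\em nodes} are the free pairs, the bricks that are not bare, $R$ and $A$. We run a depth-first search. From a node it proceeds to the unvisited free pairs that are not guards and have an apex in that node. From a brick it also proceeds to its guard. The trees are started from $U$ (if it is not bare), then $R$, then the other bricks that are not bare, and finally $A$. If $f$ is defined, it is the first free pair visited.

By Lemma \ref{rooted} every free pair is visited. Each has an apex in its parent, and we call the other apex its {\em second apex}. Nodes will be processed in postorder.

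Call a free pair {\em regular} if it is neither a guard nor the pair $f$ of statement (a). The second apex of a regular pair lies in a descendant of the pair or in a later node. Otherwise the node containing it was finished before the pair was visited, and the search would have taken the pair from there.

Suppose that a childless regular pair has its second apex in a proper descendant $h$ of its parent. Make it the last child of $h$. The pair moves later in the order and keeps all its ancestors, so the property above is preserved. The sum of the depths increases, and no node becomes childless. After finitely many such moves:
\begin{quote}
$(*)$ The second apex of a childless regular pair lies in its parent or in a node processed after its parent.
\end{quote}

\subsubsection{Processing a free pair}

A {\em request} is a pair that has been placed, with its coins, at one of its apexes. It is dominated when that vertex is selected, and we then disregard it. A request is {\em rich} if it holds at least six coins. Otherwise it is {\em poor}; it will then hold four coins, be childless, and be regular or a guard. To {\em forward} a poor request is to add two coins to it and move it to its second apex.

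Let $r$ be a free pair, and let $x$ be its apex in its parent. Let $\ell$ be the number of requests at unselected vertices of $r$.
\begin{itemize}
\item[(P1)] If $\ell=0$ and $r$ has a selected vertex, pass the coins of $r$ to the parent.
\item[(P2)] If $\ell=0$ and $r$ has no selected vertex, $r$ becomes a request at $x$.
\item[(P3)] If $\ell\geq2$, choose the edge $r$, pay with the coins of $r$ and of the requests, and pass the rest to the parent.
\item[(P4)] If $\ell=1$, let the request be at $w$, and let $c$ be the number of coins of $r$ and the request together.
\begin{itemize}
\item If $c\geq9$, choose $wx$.
\item If $c=8$ and $x$ is unselected, choose $wx$, and let $x$ pay one coin.
\item If $c=8$ and $x$ is selected, then $r$ is dominated. Forward the request and pass two coins to the parent.
\item If $c=7$, then $r$ has a selected vertex. Suppose that the parent is a free pair or $R$, has no selected vertex and no request, and has $r$ as its only child. Then choose $wx$, and let the parent pay two coins. Otherwise forward the request and pass one coin to the parent.
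\end{itemize}
\end{itemize}

A vertex of $K$ pays only as a representative or when it becomes selected, and it pays one coin at most. The only exception is the payment of two coins in (P4), after which the parent is processed at once and has no request. So $r$ has at least three coins when $\ell\geq1$. It follows that (P1) and (P3) pass at least two coins, that $c\geq7$, and that the request is poor when $c\leq8$. Forwarding is possible by $(*)$, since the second apex of a free pair is not in $r$ when its first apex is.

The rules give the following statement.
\begin{quote}
$(**)$ When a node with a child is processed, it has a selected vertex, or a request, or it has received coins. In the last case a brick has received at least one coin, and a free pair or $R$ at least two.
\end{quote}
In particular, in (P2) a pair with a child becomes a rich request. By (a), the pair $f$ never becomes a poor request with its second apex in a bare brick.

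\subsubsection{Processing a brick}

Let $s$ be the number of selected vertices of the brick, and let $L$ be the set of its unselected vertices that carry requests. Together with these requests the brick has at least $8-s+4|L|$ coins. If $L=\emptyset$ and $s\geq1$, it is dominated. If $L=\emptyset$ and $s=0$, it has nine coins by $(**)$, and we choose one of its edges. Otherwise it can pay for $\lceil|L|/2\rceil$ edges covering $L$.

For $U$ we need slightly more: it must select $\rho$ at no cost to $R$, or give two coins to $R$.
\begin{itemize}
\item If $L=\emptyset$ and $s\geq1$, or $|L|\in\{2,4\}$, at least four coins are left.
\item If $L=\emptyset$ and $s=0$, take the edge from $g$ to $\rho$.
\item If $|L|$ is odd and $L$ meets $g$, let one of the edges go from $L\cap g$ to $\rho$.
\item Otherwise $L$ is one vertex of the inner pair. With 11 coins we choose an edge there and have two left. With fewer, $s\geq2$ and there is a single poor request, whose second apex is not in the inner pair. If this apex is an unselected vertex of $g$, join it to $\rho$. If not, forward the request, which leaves at least three coins.
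\end{itemize}

\subsubsection{Processing the root}

By the construction, $(**)$ and (b), the root has a selected vertex, or a request, or has received at least two coins. (If $|K|\leq3$ and $K$ is not a ring, then $X_K\neq\emptyset$ and $R$ contains a representative.)

Suppose that $R=\{z\}$, so that $R$ has no requests. If $z$ is selected, it gives one coin to $a$. Otherwise it has four coins, gives one to $a$, and places the edge demand $ab$. Both outcomes are generous.

Now let $R$ be a triangle, and define $s$ and $L$ as for a brick.
\begin{itemize}
\item $L=\emptyset$ and $s=0$. There are at least eight coins, and we choose $za$. This is neutral if there are at least nine coins, and costly otherwise.
\item $L=\emptyset$ and $s\geq1$. At least three coins are left, and we equip $a$.
\item $|L|=3$. There are 18 coins. Choose $za$ and the pair of $R$; this is neutral.
\item $|L|=2$. Choose the edge $L$. At least four coins are left, and we equip $a$.
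\item $|L|=1$, with at least ten coins. Choose an edge of $R$ containing $L$ and $z$, and give one coin to $a$.
\item $|L|=1$, with fewer than ten coins. Then $s\geq1$ and there is a single poor request. If its second apex is an unselected vertex of $R$, then $s=1$ and one of its apexes is $z$. We choose $za$ with nine coins, which is neutral. Otherwise forward the request. At least two coins are left, and we equip $a$.
\end{itemize}
By (c), {\em the outcome is not costly if $a$ has a neighbor in $X_K$}. The same holds in the simple cases.

The tree rooted at $A$ does not affect the outcome, and we postpone it. A rich request at a vertex of $A$ becomes a loop. By $(*)$, a poor request there has both apexes in $A$, and it becomes a link.

\subsection{Choosing where the pieces are treated}\label{place}

For each piece $K$ fix an adjacent part $B(K)$, namely the part of its owner if it has one. (If $A=\emptyset$, the proof is already complete.) There are two kinds of {\em loads}:
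\begin{itemize}
\item an ordinary piece $K\neq K(a_0)$ that is costly at all its neighbors in $B(K)$; these neighbors are its {\em contacts};
\item the set $Q(y)$ of a unit $y$; its contacts are the neighbors of $y$ in $A$.
\end{itemize}
Every load has at least three contacts, all in one part. No contact lies in $X$. For loads of the second kind this follows from Subsection \ref{Y}. For the first kind, a contact $y\in X$ would have a neighbor in $A$ at which $K$ is not costly.

In the bipartite graph of loads and contacts, the owners of loads can be matched to their pieces. So some maximum matching covers all these owners. Among such matchings choose one that covers as many vertices $a$ as possible for which $K(a)$ is generous at $a$. Let $S\subseteq A$ be the set of vertices reachable from unmatched loads by alternating paths. All vertices of $S$ are covered, and all contacts of a reachable load lie in $S$. We now take four steps.

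\medskip\noindent{\bf Step 1.} If a unit $y$ is covered, we {\em cancel} the load $Q(y)$. The load matched to $y$ is a piece and will select $y$, so the six coins of $K(y)$ are released. If $Q(y)$ is matched to $u$, four of them give $u$ three new coins and a path demand with middle vertex $u$; if $u=a_0$, nothing is needed. At least two coins are left.

\medskip\noindent{\bf Step 2.} Every other load is treated at, or assigned to, its matched contact, or any contact if it is unmatched. It selects that contact and needs one coin. A contact outside $S$ pays this coin itself.

In a part $B$, the original coins of $S\cap B$ are pooled to pay for the reachable loads with contacts in $B$. Suppose that $k\geq1$ of these are not cancelled. They are disjoint connected sets that avoid $S$, and each has three neighbors in $S\cap B$. Contracting them gives a bipartite planar graph, so $3k\leq2(k+|S\cap B|)-4$. Hence $k\leq2|S\cap B|-4$, and at least four coins are left.

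\medskip\noindent{\bf Step 3.} An ordinary piece $K$ that is not a load is treated at its owner if the owner is uncovered, or is $a_0$, or if $K$ is generous there. Otherwise it is treated at a neighbor in $B(K)$ where it is not costly.

\medskip\noindent{\bf Step 4.} We process the postponed trees rooted at $A$. A vertex of $A$ pays here only when it becomes selected, and then it has at least two coins.

\medskip
Call a vertex of $A$ {\em weak} if it is unselected, uncovered, and owns an idle cap. Every idle cap not owned by a weak vertex becomes a loop at its anchor. If a weak vertex is selected later, its cap likewise becomes a loop, unless it has already been dominated.

At this point every unselected vertex of $A$ that is not weak has three coins, and it will be dominated once the demands are met. A weak vertex has two coins.

\subsection{Meeting the demands}\label{phases}

The {\em gain} of a move is the number of coins it leaves over. Phases 1--3 do not use the coins of path demands, nor those of previously selected vertices.

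\medskip\noindent{\bf Phase 1: weak vertices.} Let $a$ be weak, and let $y\neq a$ be the anchor of $K(a)$. If $K(a)$ becomes dominated while $a$ is unselected, it equips $a$, so that $a$ is no longer weak, and it releases four coins. We make the first applicable move.
\begin{itemize}
\item[(W1)] $y$ is selected. The gain is 4.
\item[(W2)] $y$ is weak. Choose an edge from $y$ into $K(y)$. The gain is $4+6+2-9=3$.
\item[(W3)] $y$ lies in a live loop or link, or is the anchor of the cap of another weak vertex. Choose any edge at $y$. The gain is at least $4+4+3-9=2$.
\item[(W4)] $y$ has an unselected neighbor $x\in A$. Choose $yx$. The gain is 2 if $x=a$, it is 1 if $x$ is not weak, and it is 0 otherwise.
\item[(W5)] Otherwise $y$ lies in no live demand, and we take its three coins. Choose an edge from $a$ into $K(a)$. The gain is $6+3+2-9=2$.
\end{itemize}
The vertex $y$ in (W5) is not needed later, since all its neighbors in $A$ are selected.

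\medskip\noindent{\bf Phase 2: open triangles.} An open triangle $K$ is a face, because it is not a ring, and it is not a cap. So for each $v\in K$, the neighbors of $v$ in $A$ form a path on at least two vertices. The ends of this path are apexes of the two edges of $K$ at $v$.

If an undominated $v\in K$ has exactly two neighbors in $A$, choose the edge between them. This dominates $K$ and gains $4+6-9=1$. Otherwise place a path demand among the neighbors of each undominated vertex of $K$. The gain is again at least 1.

\medskip\noindent{\bf Phase 3: loops, links and edge demands.} For each live loop choose any edge at its vertex, paying $6+3$ coins.

Next consider a live link $\{y,y'\}$. If one of its vertices has an unselected neighbor in $A$ that still has its coins, choose the edge between them; there are $4+6$ coins. If one of its vertices lies in a second live link, choose any edge at it; there are $8+3$ coins. Otherwise $y$ and $y'$ lie in no other live demand. We take the coins of both and choose an edge at $y$.

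Finally choose the edge of each edge demand that is still live, paying $3+6$ coins.

\medskip\noindent{\bf Phase 4: path demands.} In each part, apply Lemma \ref{paths} to the live path demands. Each of them has one coin, and each of their vertices has three.

\medskip
All vertices of $G$ are now dominated. We record a consequence of Lemma \ref{paths}.
\begin{quote}
$(\dagger)$ A path demand in a part $B$ guarantees one coin for the reserve. Either it is met before Phase 4 and its coin is released, or Phase 4 in $B$ leaves a coin.
\end{quote}

\subsection{The reserve}

By Lemma \ref{structure}(iv), it remains to show that every part $B$ not containing $a_0$ contributes two coins to the reserve. In each case below we assume that the earlier cases do not apply. The cases refer to the situation after Step 4, and we use the freedom to choose the first moves made in $B$.

\medskip\noindent{\bf Case 1: $B$ contains a covered unit or meets $S$.} Step 1 or Step 2 leaves at least two coins.

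\medskip
From now on every load with contacts in $B$ is matched, and none is cancelled. Every selected vertex of $B$ that is not a unit and not in $X$ still has a coin. Call these vertices {\em solvent}. We may assume that $B$ has at most one of them.

\medskip\noindent{\bf Case 2: an open triangle is treated in $B$.} It gains one coin in Phase 2. It also placed a path demand when it was treated, which gives another coin by $(\dagger)$.

\medskip\noindent{\bf Case 3: $B$ has a weak vertex.} If some first move of Phase 1 gains at least 2, we are done. If one gains 1, it equips a vertex, and $(\dagger)$ gives the second coin.

Otherwise every possible first move is (W4) with gain 0. Take one, with vertices $a,y,x$. Then $x$ is weak. The anchor $y'$ of $K(x)$ is different from $y$ and is not weak. It has an unselected neighbor $x'\neq x$ that is weak, so $x'\neq y$. After the move, $K(x)$ is a loop at $y'$, and the edge $y'x'$ gains at least $6+3+2-9=2$.

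\medskip\noindent{\bf Case 4: $B$ contains a unit $y$.} Let $Q(y)$ be matched to $u$, which is then the only solvent vertex. The piece $K(u)$ is not a load, since it would select a second solvent vertex. Any other contact $x$ of $Q(y)$ is unselected, uncovered and not weak, so $K(x)$ is generous at $x$. We could have matched $Q(y)$ to $x$ instead of $u$. By the choice of the matching, $K(u)$ is therefore generous at $u$. Thus $u$ has $2-1+1=2$ coins.

\medskip\noindent{\bf Case 5: none of the above.} The vertices of $X\cap B$ are independent and have degree 2 in $G[B]$. By Lemma \ref{structure}(v), the set $B'=B\setminus X$ induces at least $2|B'|-2$ edges, and $|B'|\geq2$. So it contains a subgraph of minimum degree at least 3. Hence the unselected vertices of $B$ have a component $C$ with $|C|\geq3$, and with $|C|\geq4$ if no vertex is solvent. We need one more coin if a vertex is solvent, and two otherwise. Phases 1 and 2 make no move in $B$, and we act just before Phase 3.

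If a vertex of $C$ lies in no live demand, take its three coins. If the only live demands meeting $C$ are path demands, they cover $C$, and Lemma \ref{paths} gives the coins we need.

Otherwise let $D$ be a live loop, link or edge demand meeting $C$. Take an edge $vx$ of $C$ with $v\in D$ and $x\notin D$. Since $x$ lies in another live demand, choosing $vx$ and using the coins of both demands gains at least 1. It gains at least 2 unless $D=\{v,w\}$ is an edge demand and exactly one other live demand, a path demand, is met.

In this last situation, if $w$ lies in another live loop, link or edge demand, choose $vw$ instead and gain at least 3. If not, choose $vx$. If a live path demand remains in $B$, then $(\dagger)$ gives a second coin. If none remains, then $w$ lies in no live demand, and we take its three coins.

\medskip
The reserve is therefore nonnegative, and the chosen edges form a dominating set $F$ with $9(|F|-1)\leq2n$. This proves Theorem \ref{thm}. \qed

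\end{document}
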